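# Rectilinear link diameter and radius by two breadth-first searches per chord

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arseneva et al. showed that the rectilinear link diameter and radius of a rectilinear domain with $n$ corners and $h$ holes can be computed in $O(\min(n^\omega,\ n^2+nh\log h+\chi^2))$ time, and the diameter in $O(n^2\log n)$ time. Here $\chi$ counts the overlapping pairs of rectangles in the horizontal and vertical decompositions. We give a short, self-contained proof. One formula gives the eccentricity of every point of the domain, and breadth-first search computes its ingredients. The proof needs no general position assumption, and it improves the term $n^2+nh\log h+\chi^2$ to $n\chi$.

## 1. Introduction

A *rectilinear domain* $P$ is a compact connected region bounded by $h+1$ disjoint simple closed axis-parallel polygonal curves, with $n$ corners in total. The *link distance* $\ell(p,q)$ is the least number of segments in an axis-parallel path from $p$ to $q$ in $P$. Paths may run along the boundary. Put

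$$\operatorname{ecc}(p)=\max_{q\in P}\ell(p,q).$$

The *diameter* and *radius* of $P$ are the maximum and minimum of $\operatorname{ecc}(p)$ over $p\in P$. A *center* is a point attaining the minimum.

Let $\chi$ be the number of pairs of rectangles, one from the horizontal and one from the vertical decomposition of $P$, that overlap in positive area. These decompositions are recalled in Section 2. Let $\omega>2$ be any constant such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time. (If $\omega$ denotes the infimum of such constants, read $n^\omega$ as $n^{\omega+o(1)}$, both here and in earlier work.)

### Previous results

For polygons without holes, Nilsson and Schuierer [11, 12] compute the diameter and radius in linear time. For domains with holes, the best results I know are those of Arseneva, Chiu, Korman, Markovic, Okamoto, Ooms, van Renssen and Roeloffzen [1]:

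- the diameter and radius in $O(\min(n^\omega,\ n^2+nh\log h+\chi^2))$ time;
- the diameter in $O(n^2\log n)$ time.

I know of no later simplification of their proof, which has three stages.

1. It computes all distances in the overlap graph of the rectangles, using the algorithm of Mitchell, Polishchuk, Sysikaski and Wang [10] or that of Chan and Skrepetos [4].
2. It narrows the diameter and the radius to two candidates each. Two separate criteria, proved by case analysis, decide between the candidates.
3. It tests the criteria with three different algorithms. The fast diameter algorithm makes two passes with the dynamic ray-shooting structure of Giyora and Kaplan [6].

### What is new

**Theorem.** *For every rectilinear domain $P$:*

**(a)** *the radius and a center can be computed in $O(\min(n^\omega,\ n\chi))$ time;*

**(b)** *the diameter can be computed in $O(\min(n^2\log n,\ n\chi))$ time.*

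Lemma 1 shows that $n\le 9\chi$, so $n\chi=O(\chi^2)$. The theorem therefore implies all the bounds of [1] listed above.

The simplification comes from two observations.

- A single formula with a few lines of proof (Lemma 2) gives the exact eccentricity of *every* point. It replaces both criteria of [1].
- The formula needs only two breadth-first searches per vertex of an auxiliary graph. The radius then takes one matrix product, and the diameter takes a comparison of one matrix with its transpose.

We use none of [4, 6, 10] and no lemma of [1]. The outside tools are sorting, the standard plane sweep for the decompositions, ordinary breadth-first search (BFS), and matrix multiplication for the $n^\omega$ bound.

**Credit.** Our graph is a variant of the one in [1]. Searching such graphs is the classical approach to rectilinear link distance [5, 7, 9]. The condition in Lemma 2 is a pointwise version of the conditions in [1], which also introduced the use of matrix multiplication to test them. The $O(n\log n)$ bound for one search in Lemma 3 is known [5, 7, 9]. We include a short proof that takes advantage of the quadratic preprocessing time available here. It uses the familiar ideas of sharing subtrees [13], naming by sorting [8], and searching a compressed representation of a graph [2, 3].

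## 2. Points of the domain are edges of a graph

A *chord* is a maximal horizontal or vertical segment in $P$. Two chords *cross* if they are perpendicular and share a point, possibly an endpoint. Every point of $P$ lies on exactly one horizontal and one vertical chord.

A horizontal chord that contains no corner ends in the interiors of two vertical boundary edges and otherwise avoids the boundary. It can therefore slide up and down, remaining a chord, until it meets a corner. Hence the horizontal chords through the corners cut $P$ into rectangles, and every other horizontal chord is a cross-section of exactly one rectangle. This is the *horizontal decomposition*. Each rectangle has a corner of $P$ on its top side, and a corner serves at most two rectangles, so there are $O(n)$ of them. The *vertical decomposition* is symmetric. A plane sweep computes both in $O(n\log n)$ time.

*Select* all chords through corners, and the middle cross-section of each rectangle of each decomposition. Let $G=(V,E)$ be the bipartite graph on the selected chords in which crossing chords are adjacent. It has $O(n)$ vertices, so we can build it in $O(n^2)$ time by testing all pairs.

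Give each chord $c$ a *representative* $\bar c\in V$. If $c$ contains a corner, then $\bar c=c$. Otherwise $\bar c$ is the middle cross-section of the rectangle of $c$. A perpendicular chord that meets one cross-section of a rectangle meets all of them. Thus

$$c\text{ and }\bar c\text{ cross exactly the same chords.}\tag{1}$$

If $c,c'$ are the two chords through a point $p$, then by (1) the pair $e_p=\bar c\,\bar c'$ is an edge of $G$. Every edge arises in this way, by taking $p$ to be the crossing point of its two ends.

Write $d$ for distance in $G$. For edges $e,f$ define

$$\lambda(e,f)=1+\min_{u\in e,\ x\in f}d(u,x),\qquad \operatorname{ecc}(e)=\max_{f\in E}\lambda(e,f).$$

**Lemma 1.**

**(i)** *$G$ is connected, and $\operatorname{ecc}(p)=\max\{2,\operatorname{ecc}(e_p)\}$ for every $p\in P$.*

**(ii)** *$n\le |E|\le 9\chi$.*

*Proof.* (i) For $p,q\in P$ and $k\ge2$, we claim that the following are equivalent:

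- (A) $\ell(p,q)\le k$.
- (B) There are chords $c_1,\dots,c_k$, each crossing the next, with $p\in c_1$ and $q\in c_k$.
- (C) $G$ has a walk with $k$ vertices from an end of $e_p$ to an end of $e_q$.
- (D) $\lambda(e_p,e_q)\le k$.

Given (A), extend the links to chords. If there are fewer than $k$, pad the sequence by alternating between the two chords through $q$. This gives (B). Conversely, following the chords and turning at their crossings gives (A). Likewise (C) and (D) are equivalent, since a walk can be padded by going back and forth along $e_q$.

By (1), replacing each chord by its representative turns (B) into (C). In (C), the first vertex represents a chord through $p$ and the last represents a chord through $q$. These are different positions in the walk because $k\ge 2$. Substituting the two chords gives (B), again by (1). This proves the claim.

Any two points of $P$ are joined by a rectilinear path, and each selected chord is an end of $e_p$ for every point $p$ on it. So $G$ is connected. The claim also gives

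$$\max\{2,\ell(p,q)\}=\max\{2,\lambda(e_p,e_q)\}.$$

Now maximize over $q$. We have $\operatorname{ecc}(p)\ge2$ because some $q$ differs from $p$ in both coordinates, and (i) follows.

(ii) The edges of $G$ correspond bijectively to the crossing points of selected chords. Every corner is such a point, so $n\le|E|$.

Consider the $\chi$ closed cells $R\cap R'$ of positive area, with $R$ in the horizontal and $R'$ in the vertical decomposition. Their union is closed and dense in $P$, so it equals $P$. Selected horizontal chords meet $R$ only at its top, middle and bottom heights, and the analogous statement holds for $R'$. So each cell contains at most nine crossing points. ∎

## 3. The eccentricity formula

For a vertex $a$ of $G$, define:

- $\varepsilon(a)=\max_{x\in V} d(a,x)$;
- $F(a)=\{x: d(a,x)=\varepsilon(a)\}$, the vertices farthest from $a$;
- $Z(a)$, the set of vertices that have a neighbor in $F(a)$.

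This section uses just one property of connected bipartite graphs:

$$\text{the distances from a vertex to the two ends of an edge differ by exactly }1.\tag{2}$$

**Lemma 2.** *Let $ab$ be an edge and let $k=\max\{\varepsilon(a),\varepsilon(b)\}$. Then*

$$\operatorname{ecc}(ab)=\begin{cases}k&\text{if }\varepsilon(a)=\varepsilon(b)\text{ and }Z(a)\cap F(b)\ne\emptyset,\\ k-1&\text{otherwise.}\end{cases}$$

*Proof.* Let $\delta(u,f)$ be the distance from a vertex $u$ to the *farther* end of an edge $f$. By (2), this is one more than the distance to the nearer end. Hence

$$\lambda(ab,f)=\min\{\delta(a,f),\ \delta(b,f)\}.$$

Both terms are at most $k$. They differ by at most $1$, since $a$ and $b$ are adjacent. For some $f$, one of them equals $k$. So $\operatorname{ecc}(ab)$ is $k$ or $k-1$.

It is $k$ exactly when some edge has an end $x$ with $d(a,x)=k$ and an end $y$ with $d(b,y)=k$. These ends are distinct, because $d(a,x)\neq d(b,x)$ by (2). So the condition says that $\varepsilon(a)=\varepsilon(b)$ and that some $y\in F(b)$ has a neighbor $x\in F(a)$. ∎

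## 4. Searching the graph

**Lemma 3.** *After $O(n^2)$ preprocessing, the distances in $G$ from any nonempty set $S\subseteq V$ to all vertices can be computed in $O(\min(\chi,\ n\log n))$ time.*

*Proof.* BFS in $G$ takes $O(|E|)=O(\chi)$ time. If $|E|>n\log n$, we instead run BFS in a digraph $H$ of size $O(n\log n)$, defined as follows.

**The digraph.** Order $V$ by listing the horizontal chords from bottom to top and then the vertical chords from left to right, breaking ties arbitrarily. Let $L=\lceil\log_2|V|\rceil$. For $0\le i\le L$, cut the list into consecutive *level-$i$ blocks* of length $2^i$, the last possibly shorter. Each block above level $0$ is the union of at most two blocks of the level below, its *halves*.

Let $N(v)$ be the neighborhood of $v$ in $G$. A *level-$i$ piece* is a nonempty set $N(v)\cap B$, where $v\in V$ and $B$ is a level-$i$ block. The level-$0$ pieces are the singletons, and the level-$L$ pieces are the neighborhoods.

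At each level, $H$ has one node for each *distinct* piece. Each piece above level $0$ has arcs to its nonempty intersections with the halves of its block. Each level-$0$ piece $\{v\}$ has an arc to the level-$L$ piece $N(v)$. All out-degrees are at most two.

A walk that leaves $\{v\}$ first returns to level $0$ after exactly $L+1$ arcs, and it can arrive at $\{u\}$ if and only if $u\in N(v)$. So distances between level-$0$ nodes of $H$ are exactly $L+1$ times the distances in $G$. BFS in $H$ from the singletons of $S$ therefore gives the required distances.

**Size.** We show that each level has at most $4|V|$ pieces. Let $I_v$ be the set of selected chords perpendicular to $v$ whose supporting lines meet $v$. This is an interval of the list, and $N(v)$ consists of those members of $I_v$ that meet the supporting line of $v$. A piece $N(v)\cap B$ is of one of two kinds.

- *$B\not\subseteq I_v$.* At most two blocks of the level meet the interval $I_v$ without lying inside it. So there are at most $2|V|$ such pieces.
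- *$B\subseteq I_v$.* Then the chords of $B$ are parallel, and the piece is the set of chords of $B$ met by some perpendicular line. As such a line sweeps the plane, each chord enters this set once and leaves it once. So $B$ has at most $2|B|$ such pieces, and the level has at most $2|V|$.

Thus $H$ has $O(n\log n)$ nodes and arcs.

**Construction.** Process the blocks from level $0$ upward. For each block $B$ and each $v\in V$, we give $N(v)\cap B$ a name in $\{0,\dots,|V|\}$. Within a block, two sets get the same name exactly when they are equal, and the empty set gets name $0$.

At level $0$, the names are entries of the adjacency matrix. At a higher level, $N(v)\cap B$ is described by the pair of its names in the two halves, with $0$ for a missing half. Radix-sort these $|V|$ pairs and number the distinct pairs other than $(0,0)$. Each is a node of $H$, and its nonzero entries specify its arcs. The names at level $L$ give the arcs $\{v\}\to N(v)$. There are $O(n)$ blocks and each takes $O(n)$ time. ∎

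## 5. Proof of the theorem

Build $G$ and apply Lemma 3 twice for each vertex $a$:

1. Search from $a$. This gives $\varepsilon(a)$ and $F(a)$.
2. Search from $F(a)$. By (2), no two vertices of $F(a)$ are adjacent, so $Z(a)$ is the set of vertices at distance $1$.

Store the sets $F(a)$ and $Z(a)$ as the rows of $0/1$ matrices $F$ and $Z$. Since $n\le9\chi$, the total time so far is $O(\min(n^2\log n,\ n\chi))$. By Lemma 1, it remains to find the minimum and maximum of $\operatorname{ecc}(e)$ over all edges, replacing a value below $2$ by $2$.

**(a) Radius.** By Lemma 2, we obtain $\operatorname{ecc}(ab)$ for every edge once we know the numbers

$$|Z(a)\cap F(b)|=(ZF^{\mathsf T})_{ab}\qquad(ab\in E).$$

Computing each directly takes $O(n|E|)=O(n\chi)$ time in total. One matrix product gives them all in $O(n^\omega)$ time. Use the cheaper method. The crossing point of an edge of minimum eccentricity is a center.

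**(b) Diameter.** Let $D=\max_a\varepsilon(a)$. By Lemma 2, the maximum edge eccentricity is $D$ or $D-1$. It is $D$ exactly when there are edges $ab$ and $xy$ with

$$d(a,x)=D\quad\text{and}\quad d(y,b)=D.$$

Once $a$ and $y$ are fixed, the choices of $x$ and $b$ are independent. A suitable neighbor $x$ of $y$ exists if and only if $\varepsilon(a)=D$ and $y\in Z(a)$. A suitable neighbor $b$ of $a$ exists if and only if $\varepsilon(y)=D$ and $a\in Z(y)$. So the maximum is $D$ exactly when some pair $a,y$ satisfies

$$\varepsilon(a)=\varepsilon(y)=D\quad\text{and}\quad Z_{ay}=Z_{ya}=1.$$

Checking all pairs takes $O(n^2)$ time. ∎
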